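# Self-Similar Blow-Up for Higher Order Semilinear Heat Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\partial_tu=-(-\Delta)^nu+u^p$ has a non-constant self-similar blow-up solution for every order $2n\ge4$, every dimension $d$, and every integer $p\ge2$ below the Sobolev exponent. The same holds for the non-linearity $e^u$ when $d<2n$. Such solutions were found numerically by Budd, Galaktionov and Williams, and they do not exist for $n=1$. We also show that, for a class of data including all Gaussians, blow-up occurs at the self-similar rate and never follows the spatially constant solution.

## 1. Introduction and statement of results

In this paper, scaling variables are used to describe singularities of the equations
$$\partial_tu=-(-\Delta)^nu+u^p \tag{1.1}$$
and
$$\partial_tu=-(-\Delta)^nu+e^u , \tag{1.2}$$
where $x\in\mathbf R^d$, and $n\ge2$ and $p\ge2$ are integers. The non-linearity in Eq.(1.1) is $|u|^{p-1}u$ for odd $p$ and $|u|^p$ for even $p$. Our question is whether a solution can blow up in an exactly self-similar way without being constant in space.

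For $n=1$, Giga and Kohn [GK1] showed that the answer is no, for all $p$ up to the Sobolev exponent. This is why blow-up in the second order equation is governed, to leading order, by $\dot u=u^p$. See [BE] for the exponential case.

For $n\ge2$ the opposite answer was predicted by Budd, Galaktionov and Williams [BGW]. They computed non-constant profiles for both equations in $d=1$, and observed that for $n=2$ the simplest profile attracts the computed singular solutions. They also gave a bifurcation argument, in which the coefficient of the dilation term is treated as a parameter. That argument requires the branches to extend to the physical value of the parameter, and this was checked only numerically. See also [G2].

To our knowledge, the existence of a non-constant profile has not been proved for any $n\ge2$ and any subcritical $p$. Blow-up itself is well established, see *e.g.* [GP]. The sharpest description we know is that of Ghoul, Nguyen and Zaag [GNZ], who confirmed a prediction of [G1] by constructing, for odd $n$, solutions which tend to a *constant* in scaling variables. For a different fourth order equation, surface diffusion, a self-similar singularity was recently constructed in [W].

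Our starting point is the method which Eckmann and Wayne [EW] developed for decaying solutions of higher order equations. In Fourier transformed scaling variables, the linear part becomes a first order operator with explicit eigenfunctions, and these eigenfunctions organize the non-linear dynamics. We apply this idea near a blow-up time $T$. Set
$$\mu=\frac1{2n},\qquad \beta=\frac1{p-1},\qquad a=2n\beta,\qquad \kappa=\beta^\beta ,$$
and write
$$u(x,t)=(T-t)^{-\beta}v(y,\tau),\qquad y=\frac{x}{(T-t)^{\mu}},\qquad\tau=-\log(T-t).$$
Then Eq.(1.1) becomes
$$\partial_\tau v=\mathcal Lv-\beta v+v^p,\qquad \mathcal L=-(-\Delta)^n-\mu\,y\cdot\nabla . \tag{1.3}$$
A *profile* is a bounded stationary solution of Eq.(1.3). The constant $\kappa$ is one.

We write $v=\hat\nu(y)=\int e^{ik\cdot y}\nu(dk)$, and let $A(k)=|k|^{2n}$. Then $v^p$ corresponds to the convolution power $\nu^{*p}$, and $\mathcal L$ acts on test functions of $k$ by
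$$\mathcal L^*\phi=-A\phi-\mu\,k\cdot\nabla\phi .$$
This is the operator of [EW]. Its eigenfunctions are $k^\alpha e^{-A}$, with eigenvalues $-\mu|\alpha|$. We need two of them,
$$\phi_0=e^{-A},\qquad \phi_2=|k|^2e^{-A},\qquad\text{and we set}\quad Q(\nu)=\int\phi_2\,d\nu .$$

The linearization of Eq.(1.3) at $\kappa$ is $\mathcal L+1$. The mode measured by $\phi_0$ has eigenvalue $1$ and corresponds to a shift of $T$. The mode measured by $Q$ has eigenvalue $1-1/n$. It is neutral for $n=1$ and unstable for $n\ge2$. To draw a global conclusion from this instability, we use the fact that $\mathcal L$ preserves positivity in $k$, although it does not do so in $y$.

**Definition.** The cone $\mathcal C$ consists of the finite measures $c\,\delta_0+g(|k|)\,dk$, where $c\ge0$ and $g$ is non-negative and non-increasing.

On $\mathcal C$ the functional $Q$ is positive except at multiples of $\delta_0$, and it drives the dynamics away from the constants. This leads to our first main result.

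**Theorem 1.1.** *Let $n\ge2$, $p\ge2$ and $d\ge1$ be integers with*
$$(d-2n)\,p<d+2n . \tag{1.4}$$
*Then Eq.(1.3) has a smooth radial profile $f=\hat\nu$, with $\nu\in\mathcal C$, such that*
$$f(0)=\max|f|>\kappa,\qquad \lim_{|y|\to\infty}|y|^af(y)=c_*\in\mathbf R .$$
*If $a<d+2$, then $c_*>0$.*

The corresponding solution of Eq.(1.1) blows up only at $x=0$, and tends to $c_*|x|^{-a}$ elsewhere. The profile is also reached from localized data. Let $C_0(\mathbf R^d)$ be the space of continuous functions vanishing at infinity.

**Corollary 1.2.** *There is a $C^1$ manifold of finite codimension in $C_0(\mathbf R^d)$, containing $f$ and also smooth compactly supported functions, such that every solution of Eq.(1.1) starting on it satisfies*
$$\bigl\|(1-t)^{\beta}u\bigl((1-t)^\mu\,\cdot\,,t\bigr)-f\bigr\|_{\infty}=\mathcal O\bigl((1-t)^\varepsilon\bigr)$$
*as $t\to1$, for some $\varepsilon>0$.*

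The exponential non-linearity is obtained in the limit $p\to\infty$.

**Theorem 1.3.** *Let $n\ge2$ and $d<2n$. There is a smooth radial function $F$, with $F(0)=\max F>0$ and $F(y)=-2n\log|y|+\mathcal O(1)$ as $|y|\to\infty$, such that*
$$u(x,t)=-\log(T-t)+F\bigl(x/(T-t)^\mu\bigr)$$
*solves Eq.(1.2).*

Our last result concerns all data in the cone, for example $u_0=ce^{-|x|^2}$ with $c>0$.

**Theorem 1.4.** *Assume Eq.(1.4). Let $u_0=\hat\nu_0$ be non-constant, with $\nu_0\in\mathcal C$. Suppose that the solution of Eq.(1.1) blows up at a time $T<\infty$, as it does when $u_0$ is multiplied by a large constant. Then*
$$\kappa<\liminf_{t\to T}\,(T-t)^\beta\|u(t)\|_\infty\le\limsup_{t\to T}\,(T-t)^\beta\|u(t)\|_\infty<\infty ,$$
*and* $\liminf_{t\to T}(T-t)^{\beta+1/n}|\Delta u(0,t)|>0$.

**Remark.** These results settle the existence question of [BGW] for the exponential and for the odd integer powers, and they treat $|u|^p$ for even $p$. The method does not cover non-integer $p$. Nor do we prove the count of at least $2\lfloor n/2\rfloor$ profiles proposed in [BGW], or the uniqueness or full stability of $f$.

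**Remark.** Several ingredients have a history. Positivity of the Fourier transform was used to prove blow-up in [M]. Self-similar solutions of coagulation equations were obtained from compact invariant sets of densities in [EMR], [FL]. The principle that a repelling fixed point cannot be the only one is due to Browder [B]. The rescaling arguments in Sections 3 and 5 follow [GS], [GK2] and [PQS].

## 2. An invariant convex set

We first solve the problem with a cut-off in $k$. This does not require Eq.(1.4).

Let $B_r$ be the closed ball of radius $r$, let $\chi_r$ be its indicator function, and let $|\nu|$ be the mass of $\nu$. Weak convergence is tested against bounded continuous functions.

Every element of $\mathcal C$ is a superposition of $\delta_0$ and the $\chi_r$. Since $\chi_r*\chi_s$ is radially non-increasing, $\mathcal C$ is closed under convolution. It is also closed under dilations, under multiplication by bounded non-negative radially non-increasing functions and, by Helly's theorem, under weak limits. Its elements give no mass to spheres, so $\nu\mapsto\chi_r\nu$ is weakly continuous on $\mathcal C$.

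For $\nu=c\,\delta_0+g\,dk\in\mathcal C$, monotonicity gives
$$\nu(B_{\theta r})\le\theta^d\nu(B_r)\quad(\theta\ge1),\qquad g(r)\le Cr^{-d}\nu(B_r), \tag{2.1}$$
and hence
$$\nu^{*p}(B_r)\ge\nu(B_{r/p})^p\ge p^{-dp}\,\nu(B_r)^p . \tag{2.2}$$
Comparing $g$ with $g(1)$ inside and outside $B_1$, we find for $\rho\ge1$
$$\int_{|k|>\rho}\phi_2\,d\nu\le\varepsilon_\rho\,Q(\nu), \tag{2.3}$$
where $\varepsilon_\rho$ is independent of $\nu$ and tends to $0$ as $\rho\to\infty$. Finally, $\nu*\chi_r$ is maximal at the origin. Thus, for every probability measure $\sigma$,
$$(\nu*\sigma)(B_r)\le\nu(B_r). \tag{2.4}$$

The semi-group generated by $\mathcal L$ acts on measures by
$$\langle e^{s\mathcal L}\sigma,\phi\rangle=\int e^{-(1-e^{-s})A(k)}\,\phi(e^{-\mu s}k)\,\sigma(dk). \tag{2.5}$$
It preserves $\mathcal C$ and the property of being supported in $B_r$. The same is true of the resolvent
$$R=\int_0^\infty e^{-\beta s}e^{s\mathcal L}\,ds ,$$
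which is weakly continuous. The measure $\nu=R\sigma$ solves
$$(A+\beta)\nu-\mu\nabla\cdot(k\nu)=\sigma \tag{2.6}$$
in the sense of distributions. By Eq.(2.5),
$$|R\sigma|\le\frac{|\sigma|}\beta,\qquad\langle R\sigma,\phi_0\rangle=\frac{\langle\sigma,\phi_0\rangle}{\beta},\qquad Q(R\sigma)=\frac{Q(\sigma)}{\beta+2\mu}. \tag{2.7}$$

The next lemma says that, near $\delta_0$, the functional $Q$ adds under convolution almost as a variance does.

**Lemma 2.1.** *There is an $r_0\in(0,1)$, depending only on $n$ and $d$, such that every probability measure $\eta\in\mathcal C$ with*
$$\eta^{*p}(B_{r_0})\ge1-r_0 \tag{2.8}$$
*satisfies $Q(\eta^{*p})\ge\frac9{10}\,p\,Q(\eta)$.*

**Proof.** Let $\sigma_j=\eta^{*j}$, with $\sigma_0=\delta_0$. By Eqs.(2.4) and (2.8), $\int\min(|z|,1)\,\sigma_j(dz)\le2r_0$ for $j\le p$.

The second derivatives of $\phi_2$ are bounded and Lipschitz, $\phi_2$ is even, and $\phi_2(0)=0$. Comparing the second differences of $\phi_2$ at $z$ and at $0$ therefore gives
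$$\tfrac12\bigl(\phi_2(z+k)+\phi_2(z-k)\bigr)\ge\phi_2(z)+\phi_2(k)-C|k|^2\min(|z|,1).$$
The left side is non-negative, and its integral against $\sigma_j(dz)\eta(dk)$ is $Q(\sigma_{j+1})$. Keeping only $k\in B_\rho$, with $\rho\ge1$, and using Eq.(2.3), we get
$$Q(\sigma_{j+1})\ge\eta(B_\rho)\,Q(\sigma_j)+\vartheta\,Q(\eta),\qquad\vartheta=1-\varepsilon_\rho-2Cr_0e^{\rho^{2n}} .$$
If $\vartheta>0$, iteration yields $Q(\sigma_p)\ge p\,\vartheta\,\eta(B_\rho)^p\,Q(\eta)$.

Lévy's inequality [LT, Proposition 2.3] states that $\mathbf P(\max_i|X_i|>\rho)\le2\,\mathbf P(|\sum_iX_i|>\rho)$ for independent symmetric random vectors. It gives $\eta(B_\rho)^p\ge1-2r_0$. Now choose $\rho$ large, and then $r_0$ small. ∎

**Proposition 2.2.** *For every sufficiently large $L$ there is a non-zero $\nu_L\in\mathcal C$, supported in $B_L$, such that*
$$\nu_L=R\bigl(\chi_L\,\nu_L^{*p}\bigr),\qquad \bigl(\nu_L/|\nu_L|\bigr)^{*p}(B_{r_0})<1-r_0 . \tag{2.9}$$

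**Proof.** Let $\mathcal K$ be the set of probability measures in $\mathcal C$ which are supported in $B_L$. It is convex and weakly compact. The map
$$\Phi(\eta)=\frac{R(\chi_L\eta^{*p})}{|R(\chi_L\eta^{*p})|}$$
sends $\mathcal K$ continuously into itself. Take $L\ge1$ so large that $\varepsilon_L\le\frac1{10}$. By Eqs.(2.3) and (2.7),
$$Q(\Phi(\eta))\ge\frac9{10}\,\frac{\beta}{\beta+2\mu}\,Q(\eta^{*p}). \tag{2.10}$$
Since $\beta\le1$ and $n\ge2$, we have
$$\frac{p\beta}{\beta+2\mu}=\frac{\beta+1}{\beta+1/n}\ge\frac43 .$$
This is the step which fails for $n=1$.

If Eq.(2.8) holds, Lemma 2.1 and Eq.(2.10) give $Q(\Phi(\eta))\ge1.08\,Q(\eta)$. If it does not, $\eta^{*p}$ has mass at least $r_0$ in $\{r_0\le|k|\le pL\}$. Then Eq.(2.10) gives $Q(\Phi(\eta))\ge\delta$, with $\delta>0$ independent of $\eta$.

After decreasing $\delta$ if necessary, the set $\{\eta\in\mathcal K:Q(\eta)\ge\delta\}$ is non-empty. It is compact and convex, and the two cases above show that it is invariant under $\Phi$. By the Schauder–Tychonoff theorem it contains a fixed point $\eta$. As $Q(\Phi(\eta))=Q(\eta)>0$, this fixed point violates Eq.(2.8). We set $\nu_L=M\eta$, where $M^{1-p}=|R(\chi_L\eta^{*p})|$. ∎

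## 3. The power non-linearity

We now assume Eq.(1.4) and remove the cut-off. We use two auxiliary results, whose proofs are given in the Appendix.

**Lemma 3.1.** *Let $0<L\le\infty$, and let $\nu\in\mathcal C$ be supported in $B_L$. If $\nu(B_r)\le Cr^a$ for all $r>0$, and $A\nu=\chi_L\nu^{*p}$, then $\nu=0$.*

**Lemma 3.2.** *Let $\nu\in\mathcal C$ be non-zero, have no atom, and satisfy $\nu=R\nu^{*p}$. Then $|y|^a\hat\nu(y)$ has a finite limit $c_*$ as $|y|\to\infty$, and $c_*>0$ if $a<d+2$.*

**Proof of Theorem 1.1.** Let $M_L=|\nu_L|$. The measure $\nu_L$ solves Eq.(2.6) with $\sigma=\chi_L\nu_L^{*p}$. Testing against $1$ gives
$$\int A\,d\nu_L+\beta M_L\le M_L^p , \tag{3.1}$$
and in particular $M_L\ge\kappa$.

Next, test against smooth radially non-increasing approximations $\zeta$ of $\chi_r$, with $r\le L$. Since $k\cdot\nabla\zeta\le0$, we obtain $(\beta+r^{2n})\nu_L(B_r)\ge\nu_L^{*p}(B_r)$. By Eq.(2.2),
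$$\nu_L(B_r)\le C(1+r^{2n})^\beta . \tag{3.2}$$
This extends to $r>L$, because $\nu_L$ is supported in $B_L$.

We claim that $M_L$ is bounded. Suppose that $M_L\to\infty$ along a sequence. Define $\ell$ by $\ell^{a}=M_L$, and let $\tilde\nu_L$ be the image of $\nu_L/M_L$ under $k\mapsto k/\ell$. These probability measures satisfy
$$A\tilde\nu_L+\ell^{-2n}\bigl(\beta\tilde\nu_L-\mu\nabla\cdot(k\tilde\nu_L)\bigr)=\chi_{L/\ell}\,\tilde\nu_L^{*p}.$$
By Eqs.(3.1) and (3.2),
$$\int A\,d\tilde\nu_L\le1,\qquad\tilde\nu_L(B_r)\le C(\ell^{-2n}+r^{2n})^\beta .$$
Along a subsequence, $L/\ell\to L_*\in[0,\infty]$, and $\tilde\nu_L$ converges weakly to a probability measure $\tilde\nu\in\mathcal C$ supported in $B_{L_*}$. The limit satisfies $\tilde\nu(B_r)\le Cr^a$, so $L_*>0$. It also satisfies $A\tilde\nu=\chi_{L_*}\tilde\nu^{*p}$. This contradicts Lemma 3.1 and proves the claim.

By Eq.(3.1), the $\nu_L$ are now tight. A subsequence converges weakly to some $\nu\in\mathcal C$ with $|\nu|\ge\kappa$, $\int A\,d\nu<\infty$, and
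$$\nu=R\nu^{*p},\qquad(\nu/|\nu|)^{*p}(B_{r_0})\le1-r_0 . \tag{3.3}$$
In particular, $\nu$ is not a multiple of $\delta_0$, and so $Q(\nu)>0$.

We show that $\nu$ has no atom. Write $\nu=c\,\delta_0+\nu'$, with $\nu'$ absolutely continuous. The resolvent preserves absolute continuity, and $R\delta_0=\delta_0/\beta$. Hence $\beta c=c^p$, and $c$ is $0$ or $\kappa$. If $c=\kappa$, then $\nu^{*p}\ge p\beta\,\nu'$, and Eq.(2.7) gives
$$(\beta+2\mu)\,Q(\nu)=Q(\nu^{*p})\ge(\beta+1)\,Q(\nu),$$
which is impossible. Thus $c=0$.

The function $f=\hat\nu$ is radial and of class $C^{2n}$, and $\max|f|=f(0)$. By Eq.(2.6) it is a profile, and by elliptic regularity it is smooth. At $y=0$ the equation reads
$$f(0)^p-\beta f(0)=\int A\,d\nu>0 ,$$
so $f(0)>\kappa$. The behavior at infinity is given by Lemma 3.2. ∎

For the corollary we use the invariant manifold approach of [EW]. Let $\Gamma_t$ be the kernel of $e^{-t(-\Delta)^n}$. In the variable $y$, Eq.(2.5) reads
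$$(e^{s\mathcal L}w)(y)=(\Gamma_{1-e^{-s}}*w)(e^{-\mu s}y). \tag{3.4}$$

**Proof of Corollary 1.2.** Fix $\tau_*$ such that $e^{-\beta\tau_*}\|\Gamma_1\|_{L^1}\le\frac14$. Let $\Psi$ be the time-$\tau_*$ map of Eq.(1.3), with $T=1$. It is obtained by solving Eq.(1.1) up to $t_*=1-e^{-\tau_*}$ and rescaling. Thus it is $C^1$ near $f$ in $C_0(\mathbf R^d)$, and $\Psi(f)=f$.

Let $u_*$ be the self-similar solution, and let $w(t)$ solve the linearization of Eq.(1.1) at $u_*$. By Duhamel's formula, $D\Psi(f)$ is the sum of $e^{\tau_*(\mathcal L-\beta)}$, whose norm is at most $\frac14$, and a rescaling of the operator
$$w(0)\mapsto\int_0^{t_*}\Gamma_{t_*-t}*\bigl(p\,u_*(t)^{p-1}w(t)\bigr)\,dt .$$
This operator maps the unit ball to a set of functions which are uniformly Lipschitz and uniformly $\mathcal O((1+|x|)^{-2n})$. It is therefore compact.

Consequently, there is a $\rho\in(\frac14,1)$ such that $D\Psi(f)$ has no spectrum on $|z|=\rho$, and such that the spectral subspace $E^s$ belonging to $|z|<\rho$ has finite codimension. The strong stable manifold theorem [HPS, Section 5] then provides a $C^1$ manifold through $f$, tangent to $E^s$, on which $\|\Psi^j(v)-f\|_\infty=\mathcal O(\rho^j)$. Lipschitz dependence on the data extends this bound to intermediate times.

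Since $C_c^\infty$ is dense, $E^s$ has a complement $Z\subset C_c^\infty$. By the implicit function theorem, $w+Z$ meets the manifold for every $w$ close to $f$. Take $w\in C_c^\infty$. ∎

## 4. The exponential case

When $d<2n$, Eq.(1.4) holds for every $p$. We prove Theorem 1.3 by letting $p\to\infty$. In this section, all constants are independent of $p$.

With $\nu$ as in Eq.(3.3), set
$$\eta_p=\nu/|\nu|,\qquad\sigma_p=\eta_p^{*p},\qquad\lambda_p=|\nu|^{p-1}/\beta .$$
Then $\lambda_p\ge1$, and
$$\eta_p=\beta\lambda_pR\sigma_p,\qquad\langle\eta_p,\phi_0\rangle=\lambda_p\langle\sigma_p,\phi_0\rangle . \tag{4.1}$$
The second identity gives $\lambda_p\sigma_p(B_1)\le e$. By Eq.(2.1), the density of $\lambda_p\sigma_p$ is then bounded on $|k|\ge1$. Thus $\lambda_pQ(\sigma_p)\le C$, and Eq.(2.7) gives $p\,Q(\eta_p)\le C$.

Since $\eta_p$ is radially non-increasing, Eq.(2.6) implies $(A-\mu d)\eta_p\le\beta\lambda_p\sigma_p$ away from $k=0$. Hence $p\,\eta_p\le C|k|^{-2n}$ for $|k|\ge2$. Using $d\le2n-1$, we conclude that
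$$0\le\psi_p(y):=p\bigl(1-\hat\eta_p(y)\bigr)\le C\bigl(|y|^2+|y|^{1/2}\bigr). \tag{4.2}$$
In particular, $\eta_p\to\delta_0$. Moreover, $1-\hat\sigma_p\le\psi_p$, so the $\sigma_p$ are tight.

Along a subsequence, $\sigma_p$ converges to a probability measure $\sigma\in\mathcal C$. Because $r_0$ does not depend on $p$, Eq.(3.3) shows that $\sigma\ne\delta_0$. By Eq.(4.1),
$$\lambda_p\to\lambda=1/\langle\sigma,\phi_0\rangle\in(1,\infty).$$

Let $H_s(z)=\int e^{ik\cdot z}e^{-(1-e^{-s})A}\,\sigma(dk)$, and define $H_{p,s}$ in the same way from $\sigma_p$. The first identity in Eq.(4.1) gives
$$\psi_p(y)=p\beta\lambda_p\int_0^\infty e^{-\beta s}\bigl(H_{p,s}(0)-H_{p,s}(e^{-\mu s}y)\bigr)\,ds .$$
The difference in the integrand is at most $2$, and for $s\ge1$ it is at most $Ce^{-2\mu s}|y|^2$. By dominated convergence, $\psi_p$ converges pointwise to
$$\psi(y)=\lambda\int_0^\infty\bigl(H_s(0)-H_s(e^{-\mu s}y)\bigr)\,ds . \tag{4.3}$$
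It follows that $\hat\sigma=\lim(1-\psi_p/p)^p=e^{-\psi}$. In particular, $\psi$ is continuous.

The equation for $\hat\eta_p$ can be written as
$$p\beta\,\hat\eta_p+\mathcal L\psi_p=p\beta\lambda_p\hat\sigma_p .$$
By Eq.(4.2), we may pass to the limit in the sense of distributions. Thus $F=\log\lambda-\psi$ solves
$$(-\Delta)^nF+\mu\,y\cdot\nabla F+1=e^F ,$$
which is the profile equation for Eq.(1.2). By elliptic regularity $F$ is smooth. It is radial, and $\max F=F(0)=\log\lambda>0$.

It remains to determine the behavior at infinity. We have
$$H_s(0)-H_s(z)\ge\int(1-\cos k\cdot z)\,e^{-A}\,\sigma(dk)\ge0 .$$
Since $\sigma\ne\delta_0$, the Riemann–Lebesgue lemma shows that the middle expression has a positive limit as $|z|\to\infty$. Hence $\psi(y)\ge c\log|y|$ for large $|y|$, with $c>0$.

Therefore $\hat\sigma(y)\le C(1+|y|)^{-c}$. The same bound holds for $|H_s|=|\Gamma_{1-e^{-s}}*\hat\sigma|$, uniformly in $s$. For $s\ge1$ we also have
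$$\lambda H_s(0)=1+\mathcal O(e^{-s}),\qquad H_s(0)-H_s(z)\le C|z|^2 .$$
Splitting the integral in Eq.(4.3) at $s=2n\log|y|$ now gives $\psi(y)=2n\log|y|+\mathcal O(1)$. This proves Theorem 1.3. ∎

## 5. The time-dependent case

We turn to Theorem 1.4. In Fourier variables, Eq.(1.1) is
$$\partial_t\nu=-A\nu+\nu^{*p}. \tag{5.1}$$
Picard iteration in the Banach algebra of finite measures gives a solution with values in $\mathcal C$. It exists as long as
$$M(t)=|\nu(t)|=u(0,t)=\|u(t)\|_\infty$$
stays bounded, so its maximal time of existence is $T$. For $t>0$ the function $u$ is smooth, and $\nu(t)$ has moments of all orders.

The inequality $M'\le M^p$ gives $M(t)\ge\kappa(T-t)^{-\beta}$. Duhamel's formula gives, for $t'<t$,
$$\int|k|^2\,d\nu(t)\le C(t-t')^{-1/n}M(t')+C\int_{t'}^t(t-s)^{-1/n}M(s)^p\,ds . \tag{5.2}$$

By Eq.(2.2), the function $N(t)=\nu(t)(B_r)$ satisfies $N'\ge-r^{2n}N+p^{-dp}N^p$. If $N(t)^{p-1}\ge2p^{dp}r^{2n}$, then $N'\ge\frac12p^{-dp}N^p$ from time $t$ on, and so $T-t\le CN(t)^{1-p}$. This shows that large multiples of $u_0$ blow up. It also shows that
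$$\nu(t)(B_r)\le C\bigl(r^{2n}+(T-t)^{-1}\bigr)^\beta . \tag{5.3}$$

The upper bound in Theorem 1.4 rests on a time-dependent version of Lemma 3.1.

**Lemma 5.1.** *Let $\nu(t)\in\mathcal C$, $t\in\mathbf R$, be a weakly continuous solution of Eq.(5.1). If $|\nu(t)|\le C$ and $\nu(t)(B_r)\le Cr^a$ for all $t$ and $r$, then $\nu=0$.*

**Proof.** There is no atom. Let $g$ and $G$ be the densities of $\nu$ and $\nu^{*p}$. By Eq.(2.1), $g\le C|k|^{a-d}$ and $G\le C|k|^{-d}$. Integrating $\partial_tg=-Ag+G$ from $t=-\infty$, we find
$$g\le\bar g:=C\min\bigl(|k|^{a-d},|k|^{-d-2n}\bigr).$$

Let $q=(p+1)/p$. Eq.(1.4) is equivalent to $a>d/(p+1)$, and also to $2a+2n>d$. Hence
$$\bar g\in L^1\cap L^q,\qquad A\bar g^2\in L^1,\qquad A\bar g\in L^q\cap L^2 .$$
By Young's inequality, $\bar g^{*p}\in L^1\cap L^{p+1}$, and $\int g\,g^{*p}$ comes from a bounded symmetric $(p+1)$-linear form on $L^q$. These bounds show that the energy
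$$E(t)=\frac12\int Ag^2\,dk-\frac1{p+1}\int g\,G\,dk$$
is bounded and Lipschitz, with $E'=-\|G-Ag\|_{L^2}^2$.

There are therefore sequences $t_j\to+\infty$ and $t_j\to-\infty$ along which $\|G-Ag\|_{L^2}\to0$. By Helly's theorem we may assume that $g(t_j)$ converges almost everywhere. By dominated convergence, each limit solves $Ag=g^{*p}$, and so it vanishes by Lemma 3.1. Thus $E(t_j)\to0$ along both sequences. Since $E$ is monotone, it is constant. Then $g$ is stationary, and Lemma 3.1 gives $g=0$. ∎

**Proof of Theorem 1.4.** Suppose that $(T-t)^\beta M(t)$ is unbounded. Take $T_j\uparrow T$, and let $t_j$ maximize $(T_j-t)^\beta M(t)$ on $[0,T_j]$. Define $\ell_j$ by $\ell_j^a=M(t_j)$. The maxima tend to infinity, so
$$\ell_j^{2n}(T_j-t_j)\to\infty,\qquad\ell_j^{2n}t_j\to\infty .$$
Moreover, $M(t)\le2M(t_j)$ for $0\le t\le(t_j+T_j)/2$.

Let $\nu_j(s)$ be the image of $\nu(t_j+\ell_j^{-2n}s)/M(t_j)$ under $k\mapsto k/\ell_j$. These measures solve Eq.(5.1) on intervals which exhaust $\mathbf R$. Their mass is at most $2$, and it equals $1$ at $s=0$. They are tight by Eq.(5.2), and weakly equicontinuous in $s$ by Eq.(5.1). A subsequence converges to a solution on $\mathbf R$ which has mass $1$ at $s=0$. By Eq.(5.3), this solution satisfies the hypotheses of Lemma 5.1. This contradiction proves the upper bound.

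For the lower bounds we pass to scaling variables, and now write $v(\cdot,\tau)=\hat\nu(\tau)$ and $M(\tau)=|\nu(\tau)|$. We know that $\kappa\le M\le C$. By Eq.(5.2), $\int|k|^2d\nu\le C$ for large $\tau$. Since $\phi_2$ is an eigenfunction of $\mathcal L^*$,
$$\frac{d}{d\tau}Q(\nu)=-(\beta+2\mu)\,Q(\nu)+Q(\nu^{*p}).$$

If $\eta=\nu/M$ satisfies Eq.(2.8), Lemma 2.1 gives
$$Q(\nu^{*p})\ge\tfrac9{10}\,pM^{p-1}Q(\nu)\ge\tfrac9{10}(\beta+1)\,Q(\nu).$$
If it does not, the bound on the second moment shows that $\eta^{*p}$ has mass at least $r_0/2$ in a fixed annulus. Then $Q(\nu^{*p})\ge c$, for a fixed $c>0$. In both cases,
$$\frac d{d\tau}Q(\nu)\ge\frac3{10}\,Q(\nu)\qquad\text{whenever}\quad Q(\nu)\le\frac c2 .$$
As $u_0$ is not constant, $Q(\nu)>0$ at all times, and so $\liminf Q(\nu)\ge c/2$. The assertion on $\Delta u$ follows, because $-\Delta v(0,\tau)=\int|k|^2d\nu\ge Q(\nu)$.

By Hölder's inequality, we also have $\int A\,d\nu\ge c'>0$ for large $\tau$. Evaluating Eq.(1.3) at $y=0$ gives
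$$M'\le M^p-\beta M-c' .$$
For small $\delta>0$, the right side is at most $-c'/2$ when $\kappa\le M\le\kappa+\delta$. If $M$ entered this interval at a large time, it would later fall below $\kappa$, which is impossible. Hence $\liminf M\ge\kappa+\delta$. ∎

## Appendix. The stationary problem and bounds on the resolvent

**Proof of Lemma 3.1.** This is a Pohozaev argument in Fourier variables. The measure $\nu$ has no atom, and its density satisfies $g(r)\le Cr^{a-d}$. Let $G=g^{*p}$. The integral
$$I=\int Ag^2\,dk=\int g\,G\,dk$$
is finite. Near $k=0$ this follows from $2a+2n>d$. For $|k|\ge1$ it holds because $g$ is bounded there and $\int Ag\,dk\le|\nu|^p$.

Choose $g$ left-continuous, and write $g(r)=\omega([r,\infty))$, where $\omega$ is a positive measure on $(0,\infty)$ carried by $\{r\le L\}$. Then $g=\int\chi_r\,\omega(dr)$, and
$$G=\int\chi_{r_1}*\dots*\chi_{r_p}\;\omega(dr_1)\cdots\omega(dr_p).$$
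The integrand is continuous and radially non-increasing. By dominated convergence, $G$ is continuous away from $0$. Hence $G(r)=r^{2n}g(r)$ for *every* finite $r\in(0,L]$.

Consider
$$V(r,r_1,\dots,r_p)=\int_{B_r}\chi_{r_1}*\dots*\chi_{r_p}\,dk .$$
This function is symmetric in its $p+1$ arguments and homogeneous of degree $pd$. It is $C^1$, because
$$\partial_rV=s_d\,r^{d-1}(\chi_{r_1}*\dots*\chi_{r_p})(r)$$
is continuous. Here $s_d$ is the area of the unit sphere. We integrate Euler's identity for $V$ against $\omega^{\otimes(p+1)}$. All terms are non-negative, and we obtain$$pd\,I=(p+1)\,s_d\int r^dG(r)\,\omega(dr)=(p+1)\,s_d\int r^{d+2n}g(r)\,\omega(dr).$$
On the other hand,
$$I=\frac{s_d}{d+2n}\iint\min(r,r')^{d+2n}\,\omega(dr)\,\omega(dr')\le\frac{2s_d}{d+2n}\int r^{d+2n}g(r)\,\omega(dr).$$
Thus $(p+1)(d+2n)\,I\le2pd\,I$. By Eq.(1.4), $I=0$. ∎

**Proof of Lemma 3.2.** For $b\ge0$, let $X_b$ be the space of continuous functions with norm $\|w\|_b=\sup(1+|y|)^b|w(y)|$. Since $\Gamma_1$ is a Schwartz function, convolution with $\Gamma_t$ is bounded on $X_b$, uniformly for $0<t\le1$. By Eq.(3.4), for $b\ne a$,
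$$|Rw(y)|\le C\|w\|_b\int_0^\infty e^{-\beta s}\bigl(1+e^{-\mu s}|y|\bigr)^{-b}ds\le C\|w\|_b\,(1+|y|)^{-\min(a,b)}. \tag{A.1}$$

The function $f=\hat\nu$ satisfies $f=Rf^p$, and it tends to $0$ at infinity by the Riemann–Lebesgue lemma. Fix $b\in(a/p,a)$. Write $f^{p-1}=W_0+W_1$, where $W_0$ is continuous with compact support, and $\|W_1\|_0$ is so small that $w\mapsto R(W_1w)$ has norm at most $\frac12$ on both $X_0$ and $X_b$. The Neumann series gives
$$f=(1-RW_1)^{-1}R(W_0f)\in X_b .$$
Hence $f^p\in X_{pb}$, with $pb>a$.

We now substitute $r=e^{-\mu s}|y|$ in the integral defining $Rf^p$, and use dominated convergence:
$$|y|^af(y)=\frac1\mu\int_0^{|y|}r^{a-1}\bigl(\Gamma_{1-(r/|y|)^{2n}}*f^p\bigr)(r)\,dr\;\longrightarrow\;c_*=\frac1{\mu s_d}\int|z|^{a-d}h(z)\,dz ,$$
where $h=\Gamma_1*f^p\in X_{pb}$.

To find the sign of $c_*$, note that $h=\hat\gamma$, where $\gamma=e^{-A}\nu^{*p}$ is a non-zero, integrable, radially non-increasing density. There are three cases.

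i) If $a<d$, then $|z|^{a-d}$ is a positive superposition of Gaussians $e^{-t|z|^2}$. Each of them has a positive integral against $h$.

ii) If $a=d$, then $h\in L^1$ and $\int h\,dz=(2\pi)^d\gamma(0)>0$.

iii) If $d<a<d+2$, then $|z|^{a-d}$ is a positive superposition of the functions $1-e^{-t|z|^2}$. The integral of such a function against $h$ is $(2\pi)^d$ times the difference between $\gamma(0)$ and a Gaussian average of $\gamma$. This difference is positive.

In each case, $c_*>0$. ∎
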